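\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the convergence of exponents\\ in population dynamics with transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champagnat, M\'el\'eard and Tran studied a stochastic population with competition, power law mutation rate and horizontal transfer. They showed that the logarithms of the subpopulation sizes converge, on the time scale $\log K$, to an explicit piecewise affine function. We give a short, self-contained proof of this theorem. One martingale decomposition, valid at all times, shows that every limit point solves a reflection problem, and an elementary deterministic argument identifies the solution. The proof uses no coupling with branching or logistic processes, no large deviation estimate and no Lotka--Volterra system. We add two provisos to the original statement, both about an exponent lying exactly at the mutation threshold, and show by examples what fails without them.
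\end{abstract}

\medskip\noindent Keywords: horizontal gene transfer, stochastic individual-based models, large population approximation, logarithmic scale, Skorokhod reflection.

\section{Introduction and presentation of the model}

A bacterium receives genes from its mother cell, and also from its neighbours by horizontal transfer. A plasmid can therefore spread even though it slows down the division of its host. Individual-based models of this conflict were introduced in \cite{BCFMT}. Champagnat, M\'el\'eard and Tran \cite{CMT} showed that, with frequent mutations, it can produce cyclic re-emergence of traits or drive the population to extinction. Their analysis rests on one limit theorem, \cite[Theorem~2.1]{CMT}, of which we give a new proof.

We first recall their model. Fix $\alpha\in(0,1)$, $\delta\in(0,4)$ and $\tau,C>0$, and let $L=\lfloor 4/\delta\rfloor$. The traits are $0,\delta,\dots,L\delta$, and we call them by their indices $0,\dots,L$. For a large integer $K$, let $N^K_\ell(t)$ be the number of individuals of trait $\ell$ at time $t$, and $N^K=\sum_\ell N^K_\ell$.
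\begin{itemize}
\item An individual of trait $\ell$ gives birth at rate $b_\ell=4-\ell\delta$. The child is a mutant of trait $\ell+1$ with probability $K^{-\alpha}$, and has trait $\ell$ otherwise. Mutant children of trait $L$ individuals are discarded; giving them trait $L$ would not affect the proof.
\item For each pair of individuals with different traits, the one with the smaller trait takes the larger trait at rate $\tau/N^K$.
\item Each individual dies at rate $1+CN^K/K$.
\end{itemize}
When trait $j$ makes up almost all of the population, the growth rate of trait $\ell$ is
\[
S(\ell;j)=(j-\ell)\delta+\tau\sign(\ell-j)\qquad\text{or}\qquad \widehat S(\ell;j)=S(\ell;j)+3-j\delta,
\]
with $\sign(0)=0$. The first value applies if $j$ is at its equilibrium size $(3-j\delta)K/C$, and the second if the population size is $o(K)$. The objects of interest are the exponents
\[
\beta^K_\ell(t)=\frac{\log\big(1+N^K_\ell(t\log K)\big)}{\log K},\qquad 0\le\ell\le L.
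\]
The initial state in \cite{CMT} is $N^K_0(0)=\lfloor 3K/C\rfloor$ and $N_\ell^K(0)=\lfloor K^{1-\ell\alpha}\rfloor$ for $\ell\ge1$. We allow any deterministic initial state such that
\begin{equation}\label{eq:init}
\beta^K_\ell(0)\to(1-\ell\alpha)_+,\qquad N^K(0)=O(K),\qquad N^K_\ell(0)=0\ \text{ if }\ell\alpha>1.
\end{equation}

Limits of this kind go back to Durrett and Mayberry \cite{DM} and to Bovier, Coquille and Smadi \cite{BCS}. The proof in \cite{CMT} cuts time into long phases separated by short invasions. In a long phase, each subpopulation is bounded between two branching processes with time-dependent immigration, and the resident is kept near equilibrium by exit time estimates. Invasions are handled through a two-dimensional dynamical system. To our knowledge, the later treatments of this model and of its variants keep this scheme; see \cite{CKS,BPT}, the exposition \cite{BK} and the recent paper \cite{niche}.

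We argue instead by compactness, and several ingredients have precedents. Exponents were studied by tightness and identification of the limit in \cite{CMMT}, for a supercritical model without competition. Treating competition as a multiplier for a constraint on the largest exponent comes from the Hamilton--Jacobi approach to deterministic models \cite{DJMP,PB}; see \cite{CH} for finite trait spaces. Formula \eqref{eq:skor} is Skorokhod's reflection map \cite{Sko}. The exponential supermartingale of Appendix~\ref{app:mart} is standard; see for instance \cite{BMST}. Identity \eqref{eq:cross} has an analogue for the limiting differential system in the proof of \cite[Lemma~C.3]{CMT}. Our contribution is to combine these ideas so that neither the auxiliary processes nor the invasion phases are needed. No result of the papers above is used.

The theorem is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. The martingale estimates are proved in Appendix~\ref{app:mart}. Appendix~\ref{app:ex} contains two examples, which are not used in the proof.

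\section{Main result}\label{sec:result}

The limit is built on successive phases $[s_{k-1},s_k]$. In phase $k$ the largest exponent belongs to a single trait $\ell^*_k$, which we call dominant. We set $\beta_{-1}\equiv0$ and $\inf\emptyset=+\infty$.

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1)$, $\delta\in(0,4)$ and $\tau>0$, and assume \eqref{eq:init}.
\begin{description}
\item[\textmd{(i)}] For every $T<T_0$, $\beta^K$ converges to $\beta$ in probability, uniformly on $[0,T]$. Here $T_0>0$ and the deterministic, continuous, piecewise affine function $\beta$, with $\beta_\ell(0)=(1-\ell\alpha)_+$, are given by (ii) and (iii).

\item[\textmd{(ii)}] Start from $s_0=0$ and $\ell^*_1=0$. Given $s_{k-1}$ and $\ell^*_k$, the time
\[
s_k=\inf\{t>s_{k-1}:\ \beta_\ell(t)=\beta_{\ell^*_k}(t)\text{ for some }\ell\ne\ell^*_k\}
\]
is larger than $s_{k-1}$. If $s_k=+\infty$, then $T_0=+\infty$. Otherwise the following rules apply.
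\begin{description}
\item[\textmd{(a)}] If $\beta_{\ell^*_k}(s_k)>0$, let $\ell^*_{k+1}$ maximize $\beta_\ell(s_k)$ over $\ell\ne\ell^*_k$. If the maximizer is not unique, stop with $T_0=s_k$.
\item[\textmd{(b)}] If $\beta_{\ell^*_k}(s_k)=0$, let $\beta=0$ on $[s_k,+\infty)$ and $T_0=+\infty$.
\item[\textmd{(c)}] In either case, stop instead with $T_0=s_k$ if, for some $\ell\neq\ell^*_k$, $\beta_\ell$ is positive just before $s_k$ and zero at $s_k$.
\item[\textmd{(d)}] Also stop with $T_0=s_k$ if $j=\ell^*_{k+1}$ satisfies $j<L$, $\ 3\le j\delta\le 3+\tau-\delta$, $\ \beta_j(s_k)=\alpha$ and $\beta_{j+1}(s_k)=0$.
\end{description}
If the construction goes on forever, $T_0=\sup_k s_k$.

\item[\textmd{(iii)}] On $[s_{k-1},s_k]$, write $j=\ell^*_k$ and
\[
m_k(t)=\big[\beta_j(s_{k-1})+(3-j\delta)(t-s_{k-1})\big]\wedge1,\qquad
\widetilde S_{t,k}(\ell)=\begin{cases}S(\ell;j)&\text{if }m_k(t)=1\text{ and }j\delta<3,\\ \widehat S(\ell;j)&\text{otherwise.}\end{cases}
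\]
Then $\beta_j=m_k$ and, for $0\le\ell\le L$,
\begin{equation}\label{eq:beta}
\beta_\ell(t)=\Big(\beta_\ell(s_{k-1})+\int_{t_{\ell-1,k}\wedge t}^t\widetilde S_{u,k}(\ell)\,du\Big)\vee\big(\beta_{\ell-1}(t)-\alpha\big)\vee0,
\end{equation}
where $t_{\ell-1,k}=s_{k-1}$ if $\beta_\ell(s_{k-1})>0$, and $t_{\ell-1,k}=\inf\{t\ge s_{k-1}:\beta_{\ell-1}(t)=\alpha\}$ otherwise.

\item[\textmd{(iv)}] Let $[a,b]\subset[0,T_0)$ lie in the interior of the zero set of $\beta_\ell$, and suppose that $\beta_{\ell-1}$ does not take the value $\alpha$ on $[a,b]$. Then
\[
\PP\big(N^K_\ell(t\log K)=0\text{ for all }t\in[a,b]\big)\to1.
\]
\end{description}
\end{thm}

\begin{rem}
The limit is that of \cite{CMT}. Their separate formula for $\beta_0$ is the case $\ell=0$ of \eqref{eq:beta}. A trait with $j\delta>3$ that takes over at height $1$ is given the fitness $\widehat S$, as in their Section~3 and Appendix~D. Their assumptions $3/\delta\notin\mathbb N$ and $(\tau\pm3)/\delta\notin\mathbb N$ are not needed.
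\end{rem}

\begin{rem}\label{rem:threshold}
Two provisos do not appear in \cite{CMT}. Both concern the equality $\beta_{\ell-1}=\alpha$ while $\beta_\ell=0$. Mutants then arrive at rate $K^{o(1)}$, and the exponents do not tell whether any is born.
\begin{enumerate}
\item The condition on $\beta_{\ell-1}$ in (iv) is a necessary correction. Without it the assertion is false, for instance when $\alpha=1/2$ and $\tau<\delta\le2$ (Appendix~\ref{app:ex1}).
\item Rule (d) is the counterpart of (c) for a trait that is about to appear. Formula \eqref{eq:beta} fails for a population started in this configuration (Appendix~\ref{app:ex2}). The original proof does not cover it: the case $\beta=c=0$ is left out of \cite[Theorem~B.5]{CMT}, and Case~(b) of \cite[Section~4.3.1]{CMT} takes $c<0$. Coquille, Kraut and Smadi add a rule of the same kind \cite[Theorem~2.2(iv)(d)]{CKS}. Rule (d) is void if $\delta>1$ or $\tau<\delta$. We know of no parameters for which it applies before (a) or (c) does, but we have not proved that there are none. For such parameters we would claim nothing after $s_k$. For all others, $T_0$ is exactly the time defined in \cite{CMT}.
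\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Main ideas of the proof}

Each subpopulation is a birth and death process with immigration, whose rates are random but bounded. We do not try to follow these rates, and only take weak limits of them. The exponent of trait $\ell$ then moves at the limiting growth rate and is reflected upwards on the barrier $\beta_{\ell-1}-\alpha$ (Section~\ref{sec:limit}).

Two observations identify the limit (Section~\ref{sec:step}). First, competition is the same for all traits, so it cancels in the difference of two exponents. The two leading exponents therefore cross at constant relative speed, whatever happens during the invasion. Second, competition vanishes unless the largest exponent equals $1$. This determines the largest exponent, and hence all the growth rates.

\subsection{Limit points}\label{sec:limit}

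Fix $T<\infty$. From now on time is counted in units of $\log K$. We put $X_\ell(t)=N_\ell^K(t\log K)$, $X=\sum_\ell X_\ell$ and $P_\ell=X_\ell/X$, with $0/0=0$. We also set $X_{-1}=0$ and $b_{-1}=4+\delta$. The process $X_\ell$ jumps by $+1$ at rate $(B_\ell X_\ell+b_{\ell-1}K^{-\alpha}X_{\ell-1})\log K$ and by $-1$ at rate $D_\ell X_\ell\log K$, where
\[
B_\ell=b_\ell(1-K^{-\alpha})+\tau\sum_{i<\ell}P_i,\qquad D_\ell=1+\frac{CX}K+\tau\sum_{i>\ell}P_i.
\]
Let $R_\ell=B_\ell-D_\ell$ and
\[
\Lambda_\ell(t)=\int_0^t b_{\ell-1}K^{-\alpha}(1+X_{\ell-1})\log\frac{2+X_\ell}{1+X_\ell}\,du .
\]
All the probability theory is contained in the next lemma, which is proved in Appendix~\ref{app:mart}.

\begin{lem}\label{lem:mart}
There is a constant $c$ such that, for each $a\in[0,T]$, with probability tending to one, the following hold on $[0,T]$ for every $\ell$.
\begin{enumerate}
\item[(1)] $X\le cK$.
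\item[(2)] $\beta^K_\ell(t)=\beta^K_\ell(0)+\int_0^tG_\ell\,du+\Lambda_\ell(t)+M_\ell(t)$, for processes $G_\ell$ and $M_\ell$ such that $|G_\ell-R_\ell|\le c/(1+X_\ell)$ and $|M_\ell|\le(\log K)^{-1/4}$.
\item[(3)] No mutant of trait $\ell$ is born while $X_{\ell-1}\le K^\alpha/(\log K)^2$.
\item[(4)] From time $a$ until the next birth of a mutant of trait $\ell$, $\ X_\ell(t)\le X_\ell(a)\,K^{\int_a^tR_\ell\,du}\log K$.
\end{enumerate}
\end{lem}

Define all the processes on one probability space. By the Borel--Cantelli lemma and a diagonal argument, every sequence $K\to\infty$ has a subsequence along which, almost surely, for each rational $a$, (1)--(4) hold for large $K$. We fix such an outcome, and \emph{the rest of the proof is deterministic}. It suffices to show that any subsequence of this one has a further subsequence along which $\beta^K\to\beta$ uniformly and the event in (iv) holds for large $K$.

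By (1) and (2), the functions $CX/K$, $P_\ell$ and $G_\ell$ are uniformly bounded. We extract a subsequence along which they converge weakly-$*$ in $L^\infty([0,T])$, to $n\ge0$, $p_\ell\ge 0$ and $g_\ell$ respectively. Their primitives then converge uniformly, and $R_\ell$ converges weakly-$*$ to
\begin{equation}\label{eq:r}
r_\ell=3-\ell\delta-n+\tau\sum_i\sign(\ell-i)\,p_i .
\end{equation}
Statements about $n$, $p_\ell$, $r_\ell$ and derivatives are meant almost everywhere.

\begin{prop}\label{prop:limit}
Along this subsequence, $\beta^K$ converges uniformly to a Lipschitz function $\gamma:[0,T]\to[0,1]^{L+1}$ with $\gamma(0)=\beta(0)$. Put $h_\ell=\gamma_{\ell-1}-\alpha$, with $\gamma_{-1}=0$. Then:
\begin{description}
\item[\textmd{(P1)}] $n=0$ where $\max_i\gamma_i<1$, $\ p_\ell=0$ where $\gamma_\ell<\max_i\gamma_i$, and $\sum_ip_i=1$ where $\max_i\gamma_i>0$.
\item[\textmd{(P2)}] $\gamma_\ell\ge h_\ell$. Moreover $\dot\gamma_\ell\ge r_\ell$ where $\gamma_\ell>0$, and $\dot\gamma_\ell=r_\ell$ where $\gamma_\ell>h_\ell\vee0$.
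\item[\textmd{(P3)}] Suppose that $h_\ell<0$ on $[a,b]$. If $X_\ell(a)=0$ for large $K$, then $X_\ell\equiv0$ on $[a,b]$ for large $K$. If $\gamma_\ell(a)+\int_a^br_\ell<0$, then $X_\ell(b)=0$ for large $K$.
\end{description}
\end{prop}

\begin{proof}
By (2), $\beta^K_\ell-\Lambda_\ell$ converges uniformly to the Lipschitz function $z_\ell(t)=\beta_\ell(0)+\int_0^tg_\ell$. We argue by induction on $\ell$, and suppose that the convergence of $\beta^K_{\ell-1}$ is known. Since $\log\frac{2+x}{1+x}$ lies between $\frac1{2(1+x)}$ and $\frac1{1+x}$, and $b_{\ell-1}>0$, we have uniformly on $[0,T]$
\[
\dot\Lambda_\ell=K^{\beta^K_{\ell-1}-\alpha-\beta^K_\ell+o(1)}=K^{h_\ell-z_\ell-\Lambda_\ell+o(1)}.
\]
Multiplying by $K^{\Lambda_\ell}\log K$ and integrating gives
\[
K^{\Lambda_\ell(t)}=1+\int_0^tK^{h_\ell(u)-z_\ell(u)+o(1)}\,du .
\]
The function $h_\ell-z_\ell$ is continuous, and nonpositive at $0$. Hence $\Lambda_\ell(t)\to\max_{u\le t}(h_\ell(u)-z_\ell(u))_+$ for each $t$. The convergence is uniform, because $\Lambda_\ell$ is nondecreasing and the limit is continuous. So $\beta^K_\ell$ converges uniformly to the Lipschitz function
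\begin{equation}\label{eq:skor}
\gamma_\ell(t)=z_\ell(t)+\max_{u\le t}\big(h_\ell(u)-z_\ell(u)\big)_+ ,
\end{equation}
and $\gamma_\ell\le1$ by (1).

On the three open sets in (P1) we have, respectively, $X/K\to0$, $P_\ell\to0$ and $\sum_iP_i\to1$. This proves (P1).

By \eqref{eq:skor}, $\gamma_\ell\ge h_\ell$, and $\gamma_\ell-z_\ell$ is nondecreasing and locally constant on $\{\gamma_\ell>h_\ell\}$. On $\{\gamma_\ell>0\}$ we have $X_\ell\to\infty$, so $g_\ell=r_\ell$ there by (2). This proves (P2).

If $h_\ell<0$ on $[a,b]$, then by (3) no mutant of trait $\ell$ is born during $[a,b]$, for large $K$. An absent trait can only return by mutation, which gives the first part of (P3). For the second part, we may move $a$ slightly to the right to make it rational. Then (4) gives $X_\ell(b)\le K^{\gamma_\ell(a)+\int_a^br_\ell+o(1)}<1$.
\end{proof}

\subsection{Step $k$}\label{sec:step}

We prove that $\gamma=\beta$ by induction on the phases. Suppose that the construction has reached phase $k$ and that $s=s_{k-1}<T$. Write $j=\ell^*_k$. The induction hypothesis is:
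\begin{description}
\item[\textmd{(H$_k$)}] $\gamma=\beta$ on $[0,s]$, and if $\gamma_\ell(s)=0$ and $h_\ell(s)<0$, then $X_\ell(s)=0$ for large $K$.
\end{description}
It holds for $k=1$ by \eqref{eq:init}.

\subsubsection{Change of dominant trait}

We first check that $\gamma_j$ is strictly the largest exponent just after $s$. This is clear if $k=1$. If $k\ge2$, let $i=\ell^*_{k-1}$. By rule (a), on a two-sided neighbourhood of $s$, $\gamma_i$ and $\gamma_j$ are positive and larger than all the other exponents, and they lie strictly above $h_i$ and $h_j$ respectively. There (P1), (P2) and \eqref{eq:r} give
\begin{equation}\label{eq:cross}
\dot\gamma_j-\dot\gamma_i=r_j-r_i=(i-j)\delta+\tau\sign(j-i)\,(p_i+p_j)=S(j;i).
\end{equation}
So $\gamma_j-\gamma_i$ is affine near $s$. It is negative before $s$ and zero at $s$, hence positive after $s$.

Let $\sigma\in(s,T]$ be the first time after $s$ at which another exponent meets $\gamma_j$, with $\sigma=T$ if there is none.

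\subsubsection{The dominant trait}

On $(s,\sigma)$ we have $p_j=1$, and so $\dot\gamma_j=r_j=3-j\delta-n$, where $n\ge0$ vanishes on $\{\gamma_j<1\}$. If $j\delta\le3$, then $\gamma_j$ has slope $3-j\delta\ge0$ whenever it is below $1$, and it cannot exceed $1$. If $j\delta>3$, then $\gamma_j$ is strictly decreasing, so that $\gamma_j<1$ and $n=0$. In both cases $\gamma_j=m_k$ on $[s,\sigma]$. By \eqref{eq:r}, for every $\ell$,
\[
r_\ell(t)=r_j(t)+S(\ell;j)=\dot m_k(t)+S(\ell;j)=\widetilde S_{t,k}(\ell).
\]
We use the right-hand side as our version of $r_\ell$ on $[s,\sigma)$. It is a right-continuous, nonincreasing step function, and for $\ell\ge1$
\begin{equation}\label{eq:gap}
r_{\ell-1}-r_\ell=\delta\quad\text{if }\ell\notin\{j,j+1\},\qquad r_{\ell-1}-r_{\ell}=\delta-\tau\quad\text{if }\ell=j+1.
\end{equation}
Since $\gamma_j\ge h_j\vee0$, the function $\gamma$ satisfies \eqref{eq:beta} for $\ell=j$.

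\subsubsection{The other traits}\label{sec:other}

Fix $\ell\ne j$ and write $y,h,r$ for $\gamma_\ell,h_\ell,r_\ell$. Let $t_0=s$ if $y(s)>0$, and $t_0=\inf\{t\in[s,\sigma]:h(t)=0\}$ otherwise. We must show that on $[s,\sigma]$
\begin{equation}\label{eq:goal}
y=f\vee h\vee0,\qquad\text{where } f(t)=y(s)+\int_{t_0\wedge t}^tr .
\end{equation}
Before $t_0$ we have $h<0$. By (H$_k$) and (P3), at each such time $X_\ell=0$ for large $K$, so $y=0$ and \eqref{eq:goal} holds. We may therefore assume that $t_0<\sigma$. On $[t_0,\sigma]$, $f$ is concave and $f(t_0)=y(t_0)$. We claim that
\begin{equation}\label{eq:claim}
\text{if }t\in(t_0,\sigma)\text{ and }r(t)\ge0,\text{ then }y(t)>0.
\end{equation}

Indeed, $r\ge0$ on $[t_0,t]$, so by (P2) $y$ cannot decrease there while it is positive. It is thus enough to see that $y>0$ just after $t_0$. This is clear if $y(t_0)>0$. Otherwise $\gamma_{\ell-1}(t_0)=\alpha$, so near $t_0$ we have $y\ge h$ and $\dot h\ge r_{\ell-1}$, and it is enough to see that $r_{\ell-1}(t_0)>0$. If $\ell\ne j+1$, this follows from \eqref{eq:gap}. If $\ell=j+1$, then $m_k(t_0)=\alpha<1$, so $r_{\ell-1}(t_0)=3-j\delta$ and $0\le r(t_0)=3+\tau-\delta-j\delta$. Suppose that $j\delta\ge3$. Then $h=m_k-\alpha$ is nonincreasing, and $h(s)\le y(s)=0=h(t_0)$ forces $h(s)=0$. Rule (d) would then have stopped the construction at $s$. So $j\delta<3$, and \eqref{eq:claim} is proved.

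\paragraph{Lower bound.} We know that $y\ge h\vee0$. Suppose that $f(t)>0$ for some $t>t_0$. By concavity, $f>0$ on $(t_0,t]$. Also $y>0$ just after $t_0$: either $y(t_0)>0$, or $r(t_0)>0$ and \eqref{eq:claim} applies. By (P2), $y-f$ is nondecreasing as long as $y>0$. Hence $y\ge f$ on $[t_0,t]$.

\paragraph{Upper bound.} Suppose that $y>h\vee0$ at some $t\in(t_0,\sigma)$. Let $(u,t]$ be the largest subinterval of $(t_0,t]$ on which this inequality holds. There $\dot y=r$, so $y(t)=f(t)$ if $u=t_0$. If $u>t_0$, then $y(u)=h(u)\vee0$, and each of the following cases is impossible.
\begin{itemize}
\item $y(u)=0$. By \eqref{eq:claim}, $r<0$ on $[u,t]$, which gives $y(t)<0$.
\item $y(u)=h(u)>0$ and $r\le r_{\ell-1}$. Just after $u$ we have $\dot y=r\le r_{\ell-1}\le\dot h$, which gives $y\le h$.
\item $y(u)=h(u)>0$ and $r>r_{\ell-1}$. By \eqref{eq:gap}, $\ell=j+1$ and $\tau>\delta$. Near $u$ we have $\dot y-\dot h\ge r-r_j=\tau-\delta$, which gives $y<h$ just before $u$.
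\end{itemize}

This proves \eqref{eq:goal}. So $\gamma$ satisfies the recursion \eqref{eq:beta} in $\ell$, and $\gamma=\beta$ on $[s,\sigma]$. It follows that $\sigma=s_k\wedge T$, and in particular that $s_k>s_{k-1}$. The recursion also shows that $\beta$ is piecewise affine on this interval.

\subsection{Extinctions and end of the proof}

With the notation of Section~\ref{sec:other}, we have
\begin{equation}\label{eq:ext}
\text{if }t\in(s,\sigma],\ h(t)<0\text{ and }y=0\text{ just before }t,\text{ then }X_\ell(t)=0\text{ for large }K.
\end{equation}
This was seen above for $t<t_0$, and $t=t_0$ is impossible since it would give $h(t)=0$. If $t>t_0$, choose $a\in(t_0,t)$ such that $y=0$ and $h<0$ on $[a,t]$. Then $r<0$ on $[a,t)$ by \eqref{eq:claim}, and (P3) applies.

Now suppose that $s_k<T$ and that $T_0\neq s_k$. By rule (c), every $\gamma_\ell$ with $\ell\ne j$ that vanishes at $s_k$ also vanishes just before $s_k$. In case (a), \eqref{eq:ext} therefore gives (H$_{k+1}$).

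In case (b), $\gamma(s_k)=0$, and $j\delta>3$ because $m_k$ has reached $0$. Take $b>s_k$ so close to $s_k$ that all the $h_\ell$ are negative on $[s_k,b]$. By \eqref{eq:ext} and (P3), for large $K$ all traits other than $j$ are absent on $[s_k,b]$. There $p_\ell=0$ for $\ell\ne j$, so $r_j\le3-j\delta<0$, and (P3) gives $X_j(b)=0$. The empty population stays empty, and $b$ is arbitrarily close to $s_k$. Hence $\gamma=0=\beta$ on $[s_k,T]$.

If $T<T_0$, finitely many steps cover $[0,T]$, which proves (i)--(iii). For (iv), take $T\in(b,T_0)$. Since $\beta_{\ell-1}-\alpha\le\beta_\ell$, the assumptions give $h_\ell<0$ on $[a,b]$. For large $K$ we have $X_\ell(a)=0$: by \eqref{eq:init} if $a=0$, by \eqref{eq:ext} if $a$ lies in some $(s_{k-1},s_k]$, and by the previous paragraph if $a$ comes after total extinction. By (P3), $X_\ell\equiv0$ on $[a,b]$ for large $K$. \qed

\appendix

\section{Martingale estimates}\label{app:mart}

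We prove Lemma~\ref{lem:mart}. The constant $c$ does not depend on $K$ and may change from line to line.

\paragraph{Proof of (1).} Choose $A\ge8/C$ such that $X(0)\le AK$, and let $\theta$ be the first time at which $X\ge(A+1)K$. Transfers do not change $X$. So the drift of $2^X$ is at most $2^XX\big(4-\frac{CX}{2K}\big)\log K$. This is nonpositive if $X\ge AK$, and at most $4AK2^{AK}\log K$ otherwise. Dynkin's formula at time $T\wedge\theta$ gives
\[
\PP(\theta\le T)\le2^{-K}(1+4AKT\log K)\to0.
\]

\paragraph{Proof of (2).} Write $x=X_\ell$. The semimartingale decomposition of $\log(1+X_\ell)/\log K$ is the one stated, with a local martingale $M_\ell$ and
\[
G_\ell=\big(B_\ell x-b_{\ell-1}K^{-\alpha}\big)\log\frac{2+x}{1+x}-D_\ell\,x\log\frac{1+x}{x},
\]
where the last term is $0$ for $x=0$. Before $\theta$, the rates $B_\ell$ and $D_\ell$ are bounded, so $|G_\ell-R_\ell|\le c/(1+x)$ and $|G_\ell|\le c$. Stopped at $\theta$, the process has finitely many states, so $M_\ell$ is a true martingale. Taking expectations in the decomposition gives
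\[
\E\Lambda_\ell(T\wedge\theta)\le\E\beta^K_\ell(T\wedge\theta)+cT\le c.
\]
For $t\le\theta$, the bracket of $M_\ell$ is
\[
\frac1{\log K}\int_0^t\Big[\big(B_\ell x+b_{\ell-1}K^{-\alpha}X_{\ell-1}\big)\log^2\frac{2+x}{1+x}+D_\ell\,x\log^2\frac{1+x}x\Big]du\le\frac{ct+\Lambda_\ell(t)}{\log K}.
\]
By Doob's inequality, $\E\sup_{t\le T\wedge\theta}M_\ell(t)^2\le c/\log K$, and (2) follows.

\paragraph{Proof of (3).} The expected number of such births during $[0,T]$ is at most $4T/\log K$.

\paragraph{Proof of (4).} Let $\zeta$ be the first birth time of a mutant of trait $\ell$ after $a$. For $t\ge a$, the process
\[
Y(t)=\mathbf 1_{\{t<\zeta\}}\,X_\ell(t)\,K^{-\int_a^tR_\ell\,du}
\]
is nonnegative and has nonpositive drift, so it is a supermartingale. By the maximal inequality, conditionally on the past at time $a$, it ever exceeds $Y(a)\log K$ with probability at most $1/\log K$. \qed

\section{Two examples at the mutation threshold}\label{app:ex}

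\subsection{The condition in (iv)}\label{app:ex1}

Take $\alpha=1/2$ and $\tau<\delta\le2$. The values $\delta=1.4$ and $\tau=1$, for instance, meet all the assumptions of \cite{CMT}. Then $T_0=+\infty$ and $\beta\equiv(1,\frac12,0,\dots,0)$. We show that $\PP(X_2\equiv0\text{ on }[a,b])\to0$ for all $0<a<b$.

Put $v=X_0/K$ and $w=(1+X_1)K^{-1/2}$. Every limit point has $0=\dot\gamma_0=3-n$, so $\int_a^bv\to3(b-a)/C$ in probability. By Lemma~\ref{lem:mart} with $T=b$, with probability tending to one, $v\le c$ and $\int_a^b v/w\le\Lambda_1(b)\le c$. The Cauchy--Schwarz inequality then gives $(\int_a^bv)^2\le c\int_a^bw$. Hence the integrated birth rate of mutants of trait $2$, which is $b_1\log K\int_a^b(w-K^{-1/2})$, tends to infinity in probability. So such a mutant is born during $[a,b]$ with probability tending to one.

\subsection{Rule (d)}\label{app:ex2}

Let $j<L$ and $3<j\delta<3+\tau-\delta$. Start from $\lfloor K^\alpha\rfloor$ individuals of trait $j$ and no others. Formula \eqref{eq:beta} predicts $\beta_{j+1}(t)=(3+\tau-\delta-j\delta)t>0$ for small $t>0$. Let $Z$ be the population size, in the original time scale, when all mutant children are discarded. Its growth rate per individual is at most $3-j\delta<0$, so $\E\int_0^\infty Z\le K^\alpha/(j\delta-3)$. By Jensen's inequality, the probability that no mutant is ever born is
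\[
\E\exp\Big(-b_jK^{-\alpha}\int_0^\infty Z\Big)\ge\exp\Big(-\frac{b_j}{j\delta-3}\Big).
\]
Thus $\beta^K_{j+1}\equiv0$ with probability bounded away from zero, and the prediction fails.

\end{document}
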